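\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Lacunary maximal operators with rough densities]
{On the optimal Orlicz space for lacunary maximal operators with rough densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

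\begin{abstract}
Let $1<p<\infty$ and let $\sigma$ be a compactly supported probability measure on
$\R^n$ with power Fourier decay, such as Lebesgue measure on a ball or surface
measure on a sphere. We consider the maximal operator generated by the dyadic
dilates of $\Omega\,d\sigma$. No regularity of the density $\Omega$ is assumed,
so the Fourier transform of this measure has no rate of decay.

We prove that the operator is bounded on $L^p(\R^n)$ whenever
\[
\Omega\in L(\log L)^{1/p}(\sigma),
\]
and that this is the largest such Orlicz space, for every $\sigma$ and every $p$.
In particular, a density in $L^q$, $q>1$, gives boundedness for all $p>1$, whereas
H\"older's inequality requires $p>q'$.

We also determine the endpoint behavior for compactly supported kernels in
$L^q(\R^n)$, $1<q<\infty$. Their dyadic approximations of the identity converge
almost everywhere on $L(\log L)^{1/q}$, and this space is again optimal.
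\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite Borel measure on $\R^n$, $n\ge1$. For a Borel function $f$, set
\[
A_j^\mu f(x)=\int f(x-2^jy)\,d\mu(y),\qquad
\M_\mu f(x)=\sup_{j\in\Z}A_j^{|\mu|}|f|(x).
\]
We call $\M_\mu$ the \emph{lacunary maximal operator} of $\mu$. It does not change
when $\mu$ is dilated by a power of $2$. A kernel $K\in L^1(\R^n)$ is identified
with the measure $K\,dx$, so that $A_j^Kf=K_j*f$ with $K_j=2^{-jn}K(2^{-j}\cdot)$.
Since continuous functions are dense, bounds for $\M_\mu$ imply
\begin{equation}\label{conv}
\lim_{j\to-\infty}A_j^\mu f(x)=\mu(\R^n)f(x)\quad\text{for a.e. }x.
\end{equation}

We shall study measures $\mu=\Omega\sigma$, where $\sigma$ and $\Omega$ belong to
the following classes.

\begin{definition}[Admissible measure]
{\it A compactly supported Borel probability measure $\sigma$ on $\R^n$ is
admissible if there are $A,a>0$ with
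\begin{equation}\label{decay}
|\widehat\sigma(\xi)|\le A(1+|\xi|)^{-a},\qquad \xi\in\R^n.
\end{equation}}
\end{definition}

After normalization, examples are Lebesgue measure on a ball, surface measure on
$\mathbb S^{n-1}$ for $n\ge2$, smooth measures on submanifolds of finite type,
and Salem measures of positive dimension.

\begin{definition}[Orlicz space $L\Psi(L)$]
{\it Let $\Psi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. A function
$\Omega\in L^1(\sigma)$ belongs to $L\Psi(L)(\sigma)$ if
$\int|\Omega|\Psi(|\Omega|)\,d\sigma<\infty$. For $\Psi(t)=(\log(2+t))^\beta$ we
write $L(\log L)^\beta(\sigma)$. The spaces over $\R^n$ are defined in the same
way with Lebesgue measure.}
\end{definition}

The $L^p$ bounds for lacunary spherical means are due to Calder\'on \cite{Cal} and
to Coifman and Weiss \cite{CoW}. In 1986, Duoandikoetxea and Rubio de Francia
showed that Fourier decay is all that is needed.

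\begin{theoremA}[\cite{DR}]\label{thA}
If $\sigma$ is admissible, then $\M_\sigma$ is bounded on $L^p(\R^n)$ for
$1<p\le\infty$.
\end{theoremA}

For $\Omega\in L^q(\sigma)$, H\"older's inequality gives
$\M_{\Omega\sigma}f\le\|\Omega\|_{L^q(\sigma)}(\M_\sigma|f|^{q'})^{1/q'}$. Hence
$\M_{\Omega\sigma}$ is bounded on $L^p$ for $p>q'$. One cannot apply Theorem
\ref{thA} to $|\Omega|\sigma$ itself, because its Fourier transform may tend to
zero arbitrarily slowly.

For kernels, the classical substitute for \eqref{decay} is a regularity condition.

\begin{theoremA}[\cite{Zo}; {\cite[Chapter II, \S4]{St93}}]\label{thB}
Let $K\in L^1(\R^n)$ have compact support and satisfy
\[
\int_0^1\sup_{|h|\le t}\|K(\cdot+h)-K\|_1\,\frac{dt}t<\infty .
\]
Then $\M_K$ is of weak type $(1,1)$ and bounded on $L^p(\R^n)$ for $1<p\le\infty$.
\end{theoremA}

A third tool is the shifted maximal inequality \cite[Chapter II, 5.10]{St93}.
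With the optimal exponent, as given by Park in every dimension, it reads as follows.

\begin{theoremA}[\cite{Park}]\label{thC}
Let $1<p<\infty$, let $B\subset B(0,1)$ be a ball and let $K=\chi_B/|B|$. Then
$\|\M_Kf\|_p\le C_{n,p}\big(\log(2+|B|^{-1})\big)^{1/p}\|f\|_p$.
\end{theoremA}

Summing Theorem \ref{thC} over balls, one can treat all kernels in the block space
$B_\infty^{0,1/p-1}$ of the unit ball. This is a proper subspace of
$L(\log L)^{1/p}$ by \cite[Theorem 1.4]{CJWW}. Such an argument depends on where
the kernel is large, and not only on its size.

Seeger and Wright \cite[\S1]{SW} asked what can be said about the boundedness of
$\M_\mu$ when \eqref{decay} is relaxed. They characterized $L^2$ boundedness for
arclength measure on convex curves; see also \cite{GOPSS}, and see Cen and Wu
\cite{CenWu} for recent $L^p$ criteria for such curves. We consider their question
when the decay is lost through the roughness of a density. In that case we
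formulate it as follows.

\begin{problem}\label{pro}
{\it Let $\sigma$ be admissible. If $\Omega\in L^q(\sigma)$ with $q>1$, is
$\M_{\Omega\sigma}$ bounded on $L^p(\R^n)$ for $1<p\le q'$? More generally, for a
given $p$, which Orlicz spaces of densities guarantee boundedness on $L^p(\R^n)$?}
\end{problem}

For Lebesgue measure, this asks whether the regularity in Theorem \ref{thB} can be
replaced by a size condition. To our knowledge the problem has been open even for
$n=1$.

\subsection{Main results}

The next two theorems solve Problem \ref{pro} completely.

\begin{theorem}\label{main}
Let $\sigma$ be admissible, $1<p<\infty$ and $\Omega\in L(\log L)^{1/p}(\sigma)$. Then
\[
\|\M_{\Omega\sigma}f\|_p\le
C_{p,\sigma}\Big(1+\int|\Omega|\big(\log(2+|\Omega|)\big)^{1/p}d\sigma\Big)\|f\|_p .
\]
Consequently, \eqref{conv} holds for $\mu=\Omega\sigma$ and every $f\in L^p(\R^n)$.
\end{theorem}

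The hypothesis on $\Omega$ cannot be weakened in the Orlicz scale for any
admissible measure.

\begin{theorem}\label{sharp}
Let $\sigma$ be admissible and $1<p<\infty$. Suppose that
\[
\liminf_{t\to\infty}\frac{\Psi(t)}{(\log t)^{1/p}}=0 .
\]
Then there are nonnegative $\Omega\in L\Psi(L)(\sigma)$ and $f\in L^p(\R^n)$ such that
\[
\limsup_{j\to-\infty}A_j^{\Omega\sigma}f(x)=\infty\quad\text{for a.e. }x\in\R^n.
\]
\end{theorem}

\begin{remark}
{\it If the lower limit in Theorem \ref{sharp} is positive, then
$L\Psi(L)(\sigma)\subseteq L(\log L)^{1/p}(\sigma)$. So this inclusion is necessary
and sufficient for $\M_{\Omega\sigma}$ to be bounded on $L^p$ for all
$\Omega\in L\Psi(L)(\sigma)$.}
\end{remark}

\begin{remark}
{\it For $n\ge2$, the rough lacunary spherical maximal operator
\[
\sup_{j\in\Z}\int_{\mathbb S^{n-1}}|f(x-2^j\theta)|\,|\Omega(\theta)|\,d\theta
\]
is therefore bounded on every $L^p$, $p>1$, when $\Omega\in L\log L(\mathbb S^{n-1})$.
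This is false for $L(\log L)^\beta(\mathbb S^{n-1})$ with any $\beta<1$.}
\end{remark}

The difficulty in Theorem \ref{main} lies in the range $p<2$. For $p=2$ and
Lebesgue measure, one can use Plancherel's theorem and Zygmund's inequality for
lacunary series. The usual passage to smaller $p$ needs a summable gain in the
frequency, which is not available here. We use the Fisher information of $K$ along
the Poisson semigroup. Its sum over all scales is controlled by the entropy of $K$.
A comparison of moments then carries the result over to any admissible measure.

\subsection{Special cases}

For kernels on $\R^n$ we can say more. First, the support need not be compact.

\begin{theorem}\label{tail}
Let $1<p<\infty$ and suppose that
\[
\int_{\R^n}|K(x)|\big(\log(2+|x|+|K(x)|)\big)^{1/p}dx<\infty .
\]
Then $\M_K$ is bounded on $L^p(\R^n)$.
\end{theorem}

Second, we find the exact behavior near $L^1$. It is described by the same pair of
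spaces as in Theorem \ref{main}, with the roles of the kernel and the function
exchanged.

\begin{theorem}\label{end}
Let $1<q<\infty$. If $K\in L^q(\R^n)$ has compact support, then
\begin{equation}\label{weak}
|\{\M_Kf>\lambda\}|\le C_{q,K}\int_{\R^n}\frac{|f|}{\lambda}
\Big(\log\Big(2+\frac{|f|}\lambda\Big)\Big)^{1/q}dx,\qquad\lambda>0 .
\end{equation}
Hence \eqref{conv} holds for $\mu=K\,dx$ and every $f\in L(\log L)^{1/q}(\R^n)$.

Conversely, if $\liminf_{t\to\infty}\Psi(t)(\log t)^{-1/q}=0$, then there are a
compactly supported $K\in L^q(\R^n)$ and $f\in L\Psi(L)(\R^n)$, both nonnegative, with
\begin{equation}\label{div}
\limsup_{j\to-\infty}K_j*f(x)=\infty\quad\text{for a.e. }x\in\R^n.
\end{equation}
\end{theorem}

\begin{remark}
{\it Thus, when the regularity in Theorem \ref{thB} is replaced by $K\in L^q$ with
$1<q<\infty$, all the $L^p$ bounds remain true, but the weak type $(1,1)$ bound
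can fail.}
\end{remark}

Theorem \ref{main} is proved in Section \ref{s2}, and the examples for Theorem
\ref{sharp} are built in Section \ref{s3}. Sections \ref{s4} and \ref{s5} treat
the two special cases.

\medskip
\noindent\textbf{Notation.}
We put $p'=p/(p-1)$, $t_+=\max\{t,0\}$ and
$\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot y}d\mu(y)$. The centered
Hardy--Littlewood maximal operator is $M$. The class $\B$ consists of the
nonnegative, bounded, compactly supported Borel functions on $\R^n$ with positive
integral. The constants $C$, and those implicit in $\lesssim$ and $\approx$, may
depend on $n$, on $\sigma$ and on the exponents $p,q,r$. They never depend on the
integer $m$ used below.

\section{Proof of Theorem \ref{main}}\label{s2}

For a probability density $K$ supported in the unit ball, put
\[
N(K)=1+\int K\log^+K\,dx .
\]
The theorem rests on two estimates, valid for $1<p<\infty$. The first is
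\begin{equation}\label{e1}
\|\M_Kf\|_p\lesssim N(K)^{1/p}\|f\|_p .
\end{equation}
The second, which we deduce from the first, is
\begin{equation}\label{e2}
\|\M_{\Omega\sigma}f\|_p\lesssim m^{1/p}\|\Omega\|_{L^{m'}(\sigma)}\|f\|_p,
\qquad m=2,4,6,\dots .
\end{equation}

Let us see that \eqref{e2} is enough, by Yano's extrapolation argument \cite{Yano}.
Let $X_1=\{|\Omega|<2\}$ and $X_k=\{2^{k-1}\le|\Omega|<2^k\}$ for $k\ge2$.
Considering separately $\sigma(X_k)\ge4^{-k}$ and $\sigma(X_k)<4^{-k}$, we get
\[
\|\Omega\chi_{X_k}\|_{L^{(2k)'}(\sigma)}\le2^k\sigma(X_k)^{1-\frac1{2k}}
\le2^{k+1}\big(\sigma(X_k)+4^{-k}\big).
\]
We apply \eqref{e2} to $\Omega\chi_{X_k}$ with $m=2k$ and sum. The norm of
$\M_{\Omega\sigma}$ is then at most a constant times
\[
\sum_{k\ge1}k^{1/p}2^k\big(\sigma(X_k)+4^{-k}\big)
\lesssim1+\int|\Omega|\big(\log(2+|\Omega|)\big)^{1/p}d\sigma ,
\]
which is Theorem \ref{main}.

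\subsection{Proof of (\ref{e1})}

Let $P_t(x)=c_nt(t^2+|x|^2)^{-(n+1)/2}$ be the Poisson kernel, and let $\nabla$
denote the gradient in all the variables $(x,t)$. For $0<t\le s$ and $|y|\le2t$,
\begin{equation}\label{poisson}
P_s\le\frac stP_t,\qquad P_t(\cdot+y)\approx P_t,\qquad
t|\nabla P_t|+t^2|\nabla^2P_t|\lesssim P_t .
\end{equation}
In this subsection $\Phi$ is one of the functions
\begin{equation}\label{Phi}
\Phi(u)=u^p\quad(1<p\le2),\qquad \Phi(u)=(1+u)\log(1+u)-u .
\end{equation}
The second one is needed in Section \ref{s5}. In both cases $\Phi(0)=\Phi'(0)=0$,
and $w=1/\Phi''$ is positive, nondecreasing and concave on $(0,\infty)$. In
particular, $w(\lambda u)\le\lambda w(u)$ for $\lambda\ge1$. Concavity of
$1/\Phi''$ is the condition used by Lata\l a and Oleszkiewicz \cite{LO} in their
work on entropy inequalities.

For $h\in\B$, let $U(x,t)=P_t*h(x)$ and define
\[
E_h(t)=\int\Phi(U)\,dx,\qquad
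I_h(t)=\int\frac{|\nabla U|^2}{w(U)}\,dx,\qquad
J_h(t)=\int\frac{|\partial_t\nabla U|^2}{w(U)}\,dx .
\]
We also set $E_h(0)=\int\Phi(h)\,dx$. The first identity below is the familiar one
from Littlewood--Paley theory \cite[Chapter IV]{St70}.

\begin{lemma}\label{hardy}
For $h\in\B$ and $T>0$, we have $\int_0^\infty tI_h(t)\,dt=E_h(0)$ and
\[
E_h(0)-E_h(T)\le8\int_0^\infty s^3\min\{1,T/s\}^{1/2}J_h(s)\,ds .
\]
\end{lemma}

\begin{proof}
For $t$ in a compact subset of $(0,\infty)$, the function $U$ is comparable to
$(1+|x|)^{-n-1}$, and its derivatives of order at most two are $O(U)$. So we may
differentiate under the integral, and $\int\Delta_x\Phi(U)\,dx=0$. Since $U$ is
harmonic, $\Delta_{x,t}\Phi(U)=\Phi''(U)|\nabla U|^2$, and therefore $E_h''=I_h$.
Moreover,
\[
E_h(t)\le\Phi'(\|P_t*h\|_\infty)\|h\|_1,\qquad
|E_h(t)-E_h(0)|\le\Phi'(\|h\|_\infty)\|P_t*h-h\|_1 .
\]
Thus $E_h$ is convex, continuous at $0$, and tends to $0$ at infinity. It follows
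that $E_h(T)=\int_T^\infty(t-T)I_h(t)\,dt$ for $T\ge0$. This gives the first
assertion, as well as
\begin{equation}\label{drop}
E_h(0)-E_h(T)=\int_0^\infty\min\{t,T\}I_h(t)\,dt .
\end{equation}

Since $\nabla U(x,t)=-\int_t^\infty\partial_s\nabla U(x,s)\,ds$, the
Cauchy--Schwarz inequality yields
\[
|\nabla U(x,t)|^2\le2t^{-1/2}\int_t^\infty s^{3/2}|\partial_s\nabla U(x,s)|^2\,ds .
\]
By \eqref{poisson}, $w(U(x,s))\le(s/t)\,w(U(x,t))$ for $s\ge t$. Hence
\[
I_h(t)\le2t^{-3/2}\int_t^\infty s^{5/2}J_h(s)\,ds .
\]
It remains to insert this in \eqref{drop} and to use
$\int_0^s2\min\{t,T\}t^{-3/2}dt\le8\min\{s,T\}^{1/2}$.
\end{proof}

For a compactly supported probability density $K$, we define its Fisher information
at scale $t$ by
\[
\I_K(t)=\int\frac{|\nabla(P_t*K)|^2}{P_t*K}\,dx .
\]
The reason for passing to second derivatives is that one derivative can be placed
on each factor of a convolution. For $w(u)=u$, an inequality of this kind was proved
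by Bobkov, Chistyakov and G\"otze \cite{BCG}. Product estimates for a convolution at
a fixed scale also appear in the work of Varj\'u \cite{Var} and Kittle \cite{Kit} on
self-similar measures.

\begin{lemma}\label{product}
If $K$ is a compactly supported probability density and $f\in\B$, then
\[
J_{K*f}(2s)\le\I_K(s)\,I_f(s),\qquad s>0 .
\]
\end{lemma}

\begin{proof}
Let $U(\cdot,t)=P_t*K*f$, $V=P_s*K$ and $W=P_s*f$. The semigroup property gives
$U(\cdot,2s)=V*W$ and $(\partial_t\nabla U)(\cdot,2s)=(\partial_sV)*(\nabla W)$.
By the Cauchy--Schwarz inequality,
\[
|(\partial_sV)*(\nabla W)|^2\le
\Big(\frac{|\partial_sV|^2}{V}*\frac{|\nabla W|^2}{w(W)}\Big)\cdot\big(V*w(W)\big).
\]
As $V$ is a probability density and $w$ is concave, $V*w(W)\le w(V*W)$. Now divide
by $w(V*W)$ and integrate.
\end{proof}

\begin{lemma}\label{scales}
Let $K$ be a probability density supported in the unit ball, and let
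$\kappa(t)=t^2\I_K(t)$. Then, for every $s>0$,
\[
\sum_{j\in\Z}\kappa(2^{-j}s)\min\{1,2^j/s\}^{1/2}\lesssim N(K).
\]
\end{lemma}

\begin{proof}
By \eqref{poisson}, $\kappa\lesssim1$. So the terms with $2^j<s$ contribute $O(1)$.

Let $V(\cdot,t)=P_t*K$. The Cauchy--Schwarz inequality gives
\[
\frac{|P_\tau*\nabla V|^2}{P_\tau*V}\le P_\tau*\frac{|\nabla V|^2}{V},\qquad\tau>0,
\]
so $\I_K$ is nonincreasing. Hence $\kappa(t)\le3\int_{t/2}^t\tau\I_K(\tau)\,d\tau$,
and the terms with $2^j\ge s$ contribute at most $3\int_0^1t\I_K(t)\,dt$.

Put $H(t)=\int V\log V\,dx$. As in Lemma \ref{hardy}, $H''=\I_K$. By
\eqref{poisson} we have $V(\cdot,1)\approx P_1$ and $|H(1)|+|H'(1)|\lesssim1$.
Jensen's inequality for the convex function $u\log^+u$ gives
$H(\varepsilon)\le N(K)$. Therefore
\[
\int_\varepsilon^1(t-\varepsilon)\I_K(t)\,dt
=H(\varepsilon)-H(1)+(1-\varepsilon)H'(1)\lesssim N(K),
\]
and we let $\varepsilon\to0$.
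\end{proof}

For $\alpha,\beta\ge0$, let
\[
\Gamma(\alpha,\beta)=\int_\beta^\infty(\alpha-u)_+\Phi''(u)\,du .
\]
This function is nonincreasing in $\beta$. Taylor's formula shows that
\begin{equation}\label{taylor}
0\le\Gamma(\alpha,\beta)\le\Phi(\alpha)-\Phi(\beta)-\Phi'(\beta)(\alpha-\beta).
\end{equation}

\begin{proposition}\label{key}
There is $C_0\ge1$, depending only on $n$, such that
\[
\sum_{j\in\Z}\int\Gamma\big(K_j*f,\;C_0Mf\big)\,dx\lesssim N(K)\int\Phi(f)\,dx
\]
for every probability density $K$ supported in the unit ball and every $f\in\B$.
\end{proposition}

\begin{proof}
Let $u_j=K_j*f\in\B$ and $D_j=E_{u_j}(0)-E_{u_j}(2^j)$. By scaling,
$s^2\I_{K_j}(s)=\kappa(2^{-j}s)$. We replace $s$ by $2s$ in Lemma \ref{hardy} and
apply Lemma \ref{product} to obtain
\[
D_j\le128\int_0^\infty sI_f(s)\,\kappa(2^{-j}s)\min\{1,2^j/s\}^{1/2}\,ds .
\]
Lemma \ref{scales} and the identity in Lemma \ref{hardy} now give
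\begin{equation}\label{sumD}
\sum_jD_j\lesssim N(K)\int\Phi(f)\,dx .
\end{equation}

Let $v_j=P_{2^j}*u_j$. Since $\int P_{2^j}(x-z)(u_j(z)-v_j(x))\,dz=0$ for each $x$,
it follows from \eqref{taylor} that
\[
\iint P_{2^j}(x-z)\,\Gamma(u_j(z),v_j(x))\,dz\,dx\le D_j .
\]
If $|x-z|\le2^j$, then $P_{2^j}(x-z)\gtrsim2^{-jn}$, and \eqref{poisson} gives
\[
v_j(x)=\int K(y)\,P_{2^j}*f(x-2^jy)\,dy\le C_0\,P_{2^j}*f(z)\le C_0Mf(z).
\]
Integrating only over these $x$, we find
$\int\Gamma(u_j,C_0Mf)\,dz\lesssim D_j$. The proposition follows from \eqref{sumD}.
\end{proof}

We can now prove \eqref{e1}. By monotone convergence we may take $f\in\B$. Let
$1<p\le2$ and $\Phi(u)=u^p$. If $\alpha\ge2\beta$, then
$\Gamma(\alpha,\beta)\ge\Gamma(\alpha,\alpha/2)=c_p\alpha^p$ with $c_p>0$. Hence
\[
(\M_Kf)^p\le(2C_0Mf)^p+c_p^{-1}\sum_j\Gamma(K_j*f,C_0Mf),
\]
and \eqref{e1} follows from Proposition \ref{key}. For $p>2$, we interpolate between
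the case $p=2$ and the bound $\|\M_Kf\|_\infty\le\|f\|_\infty$.

\subsection{Proof of (\ref{e2})}

After a dyadic dilation, $\sigma$ is supported in $B(0,1/2)$. We may also assume
$a\le1$ in \eqref{decay}.

Let $S$ and $W$ be bounded Borel sets of positive measure. Let
$W=\bigcup_jW_j$ be a Borel partition indexed by a finite set of integers. Define
\[
F(y)=\sum_j\int_{W_j}\chi_S(x-2^jy)\,dx,\qquad\Lambda_r=|S|^{1/r}|W|^{1/r'}.
\]
The function $F$ is continuous and $0\le F\le|W|$. For every finite positive
measure $\mu$,
\begin{equation}\label{lin}
\int F\,d\mu=\sum_j\int_{W_j}A_j^\mu\chi_S\,dx\le\int_W\M_\mu\chi_S\,dx .
\end{equation}
Our aim is the moment bound
\begin{equation}\label{moment}
\|F\|_{L^m(\sigma)}\lesssim m^{1/p}\Lambda_p,\qquad1<p<\infty,\quad m=2,4,\dots .
\end{equation}
We first estimate the moments of $F$ against a bounded density.

\begin{lemma}\label{bounded}
Let $1<r<\infty$ and $L\ge0$. If $\rho\le e^L$ is a probability density supported
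in the unit ball, then
\[
\|F\|_{L^m(\rho\,dy)}\lesssim(m+L)^{1/r}\Lambda_r .
\]
\end{lemma}

\begin{proof}
Suppose that $\theta=\int_{\{F>\lambda\}}\rho\,dy>0$, and let
$K=\theta^{-1}\rho\chi_{\{F>\lambda\}}$. By \eqref{lin}, H\"older's inequality and
\eqref{e1},
\[
\lambda\le\int FK\,dy\le C\big(1+L+\log(1/\theta)\big)^{1/r}\Lambda_r .
\]
With this constant $C$, put $X=(F/(C\Lambda_r))^r$. We have shown that the set
$\{X>1+L+s\}$ has $\rho\,dy$-measure at most $e^{-s}$ for every $s>0$. So
$\|X\|_{L^m(\rho\,dy)}\le1+L+(m!)^{1/m}\le1+L+m$. This bounds the $L^{mr}$ norm of
$F$, and hence its $L^m$ norm.
\end{proof}

To compare $\sigma$ with a bounded density, we remove the low frequencies of $F$.
Fix a real even Schwartz function $\psi$ with $0\le\widehat\psi\le1$ and
$\widehat\psi=1$ on the unit ball. With $\psi_j=2^{-jn}\psi(2^{-j}\cdot)$, set
\[
F_0(y)=\sum_j\int_{W_j}\psi_j*\chi_S(x-2^jy)\,dx,\qquad F_1=F-F_0 .
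\]
Both functions are real, and
\begin{equation}\label{low}
|F_0(y)|\lesssim\int_WM\chi_S\,dx\lesssim\Lambda_r,\qquad|y|\le1,\quad1<r<\infty .
\end{equation}
By Plancherel's theorem,
\[
F_1(y)=\sum_j\int c_j(\xi)e^{-2\pi i2^j\xi\cdot y}d\xi,\qquad
c_j(\xi)=\big(1-\widehat\psi(2^j\xi)\big)\widehat{\chi_S}(\xi)
\overline{\widehat{\chi_{W_j}}(\xi)} .
\]
Here $c_j(\xi)=0$ if $2^j|\xi|\le1$. Put $c(\xi)=(\sum_j|c_j(\xi)|^2)^{1/2}$.
Since the $W_j$ are disjoint,
\begin{equation}\label{cl1}
\int c(\xi)\,d\xi\le|S|^{1/2}\Big(\sum_j|W_j|\Big)^{1/2}=\Lambda_2 .
\end{equation}
Thus $F_1=\widehat b$ with $b=\sum_j2^{-jn}c_j(2^{-j}\cdot)\in L^1(\R^n)$, and
$F_1^m$ is the Fourier transform of the $m$-fold convolution $b^{*m}$.

The next lemma combines Wiener's device for positive definite functions with
Zygmund's inequality \cite[Chapter V, \S8]{Zyg},
\begin{equation}\label{zyg}
\Big\|\sum_{k\ge0}\gamma_ke^{-2\pi i2^kt}\Big\|_{L^m(0,1)}
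\le C\sqrt m\,\Big(\sum_k|\gamma_k|^2\Big)^{1/2},\qquad m\ge2 .
\end{equation}

\begin{lemma}\label{wiener}
For all integers $l\ge1$ and $m\ge2$,
\[
\int_{|\eta|\le2^l}|b^{*m}(\eta)|\,d\eta\le\big(C\sqrt{m+l}\,\Lambda_2\big)^m .
\]
\end{lemma}

\begin{proof}
Let $R=2^l$ and $\tilde b=\sum_j2^{-jn}|c_j(2^{-j}\cdot)|$, so that
$|b^{*m}|\le\tilde b^{*m}$. The Fourier transform of $\tilde b$ is
\[
G(y)=\int G_\xi(y)\,d\xi,\qquad G_\xi(y)=\sum_j|c_j(\xi)|e^{-2\pi i2^j\xi\cdot y}.
\]
Choose a bounded function $\phi\ge0$, supported in the unit ball, with
$\widehat\phi\ge0$ everywhere and $\widehat\phi\ge1$ on the unit ball. A multiple of
$\chi_B*\chi_B$ will do, where $B$ is a small ball centered at $0$. Write
$\|\cdot\|_*$ for the norm of $L^m(B(0,1/R),R^ndy)$. Then
\[
\int_{|\eta|\le R}|b^{*m}|\,d\eta\le\int\tilde b^{*m}(\eta)\widehat\phi(\eta/R)\,d\eta
=\int G(y)^mR^n\phi(Ry)\,dy\lesssim\|G\|_*^m .
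\]

Fix $\xi\ne0$, and let $j_0$ be the least integer with $2^{j_0}|\xi|>R$. At most $l$
terms of $G_\xi$ with $j<j_0$ are nonzero, so their sum is at most
$\sqrt l\,c(\xi)$ in modulus. The other terms form a series as in \eqref{zyg} in the
variable $t=2^{j_0}\xi\cdot y$. The ball $B(0,1/R)$ lies in a cube of side $2/R$ with
an edge parallel to $\xi$, and along that edge $t$ runs through an interval of
length greater than $2$. By periodicity and \eqref{zyg}, we conclude that
$\|G_\xi\|_*\lesssim\sqrt{m+l}\,c(\xi)$. Minkowski's inequality and \eqref{cl1} give
$\|G\|_*\lesssim\sqrt{m+l}\,\Lambda_2$, as required.
\end{proof}

We now prove \eqref{moment}. For $0<\delta\le1$, let $\rho$ be the convolution of
$\sigma$ with the uniform probability density on $B(0,\delta/2)$. Then $\rho$ is
supported in the unit ball and $\rho\lesssim\delta^{-n}$. By \eqref{decay},
\[
|\widehat\sigma(\eta)-\widehat\rho(\eta)|
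\lesssim(1+|\eta|)^{-a}\min\{1,\delta|\eta|\}
\le\delta^{a/2}(1+|\eta|)^{-a/2}.
\]
Using Lemma \ref{wiener} and $\sqrt{1+l/m}\lesssim2^{al/(4m)}$, we get
\begin{align*}
\Big|\int F_1^m\,d\sigma-\int F_1^m\rho\,dy\Big|
&=\Big|\int b^{*m}(\widehat\sigma-\widehat\rho)\,d\eta\Big|\\
&\le C\delta^{a/2}\sum_{l\ge1}2^{-al/2}\big(C\sqrt{m+l}\,\Lambda_2\big)^m
\le\delta^{a/2}\big(C\sqrt m\,\Lambda_2\big)^m .
\end{align*}
Since $m$ is even, $F_1^m=|F_1|^m$. Taking $m$-th roots and applying \eqref{low} and
Lemma \ref{bounded}, we arrive at
\begin{equation}\label{two}
\|F\|_{L^m(\sigma)}\lesssim\big(m+\log(1/\delta)\big)^{1/r}\Lambda_r
+\delta^{a/(2m)}m^{1/2}\Lambda_2,\qquad1<r<\infty .
\end{equation}

Let $\beta=|W|/(m|S|)$, so that $m^{1/r}\Lambda_r=m|S|\beta^{1/r'}$ for every $r$.
If $\beta\le1$, then \eqref{moment} follows from $F\le|W|=m|S|\beta$. If $\beta>1$,
we take $\delta=\beta^{-m/a}$ and $r=(1+p)/2$ in \eqref{two}. As $1/r'<1/p'$, this gives
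\[
\|F\|_{L^m(\sigma)}\lesssim m|S|\big((1+\log\beta)\beta^{1/r'}+1\big)
\lesssim m|S|\beta^{1/p'}=m^{1/p}\Lambda_p .
\]
So \eqref{moment} holds.

Finally, let $\mu=|\Omega|\sigma$. Given finitely many indices $j$, partition $W$
according to which of the functions $A_j^\mu\chi_S$ is largest. The equality in
\eqref{lin}, H\"older's inequality, \eqref{moment} and monotone convergence yield
\[
\int_W\M_{\Omega\sigma}\chi_S\,dx
\lesssim m^{1/p}\|\Omega\|_{L^{m'}(\sigma)}|S|^{1/p}|W|^{1/p'}
\]
for all Borel sets $S,W$ of finite measure. Thus, for every $1<p<\infty$, the
operator $\M_{\Omega\sigma}$ is of restricted weak type $(p,p)$ with constant
$O(m^{1/p}\|\Omega\|_{L^{m'}(\sigma)})$.

By the Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gra}, a sublinear operator of
restricted weak types $(p_0,p_0)$ and $(p_1,p_1)$, with constants $B_0$ and $B_1$,
has norm at most $CB_0^{1-\theta}B_1^\theta$ on $L^p$. Here $p_0<p<p_1$ and
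$1/p=(1-\theta)/p_0+\theta/p_1$. We apply this with $p_0=(1+p)/2$ and $p_1=2p$. It
gives \eqref{e2} for simple functions, and then for all $f\in L^p$ by monotone
convergence. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{sharp}}\label{s3}

We shall construct finite examples and pass from them to divergence almost
everywhere. The second step is the random translation argument of Stein \cite{St61}
and Sawyer \cite{Saw}, in the following form.

\begin{lemma}\label{translate}
Let $\mu$ be a finite positive measure. Let $\Theta$ be continuous, nondecreasing
and unbounded on $[0,\infty)$, with $\Theta(0)=0$. Suppose that for every large
integer $k$ there are $f_k\in\B$, a finite set $\mathcal J_k\subset\Z$ and a bounded
Borel set $V_k$ of positive measure such that
\[
\max_{j\in\mathcal J_k}A_j^\mu f_k\ge k\ \text{ on }V_k,\qquad
\int\Theta(f_k)\,dx\le2^{-k}|V_k| .
\]
Then there is $f\ge0$ with $\int\Theta(f)\,dx<\infty$ and
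$\limsup_{j\to-\infty}A_j^\mu f=\infty$ a.e.
\end{lemma}

\begin{proof}
The hypotheses are preserved if $f_k$, $V_k$, $\mathcal J_k$ are replaced by
$f_k(2^L\cdot)$, $2^{-L}V_k$, $\mathcal J_k-L$. So we may assume that
$V_k\subset B(0,1)$ and $\max\mathcal J_k\le-k$.

Let $D_k=B(0,k+1)$, and choose $n_k=\lceil k|D_k|/|V_k|\rceil$ points $z_{k,i}$
independently and uniformly in $D_k$. A given point of $B(0,k)$ lies outside
$\bigcup_i(z_{k,i}+V_k)$ with probability $(1-|V_k|/|D_k|)^{n_k}\le e^{-k}$. Fix the
points so that the uncovered part of $B(0,k)$ has measure at most $e^{-k}|D_k|$.
By the Borel--Cantelli lemma, almost every $x\in\R^n$ is covered for all large $k$.
Hence $f=\sup_{k,i}f_k(\cdot-z_{k,i})$ has the required divergence. Moreover,
\[
\int\Theta(f)\,dx\le\sum_kn_k2^{-k}|V_k|\lesssim\sum_kk^{n+1}2^{-k}<\infty .\qedhere
\]
\end{proof}

The finite examples are the usual ones for the shifted maximal operator (compare
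\cite{Park}). By \eqref{decay}, $\sigma$ is not concentrated at the origin, so
$\sigma(\{|y|\ge r_0\})>0$ for some $r_0>0$. Cover the part of the support of
$\sigma$ in this set by $O(2^{nN})$ balls of radius $2^{-N}$ centered in it. For each
$N\ge1$, one of these balls $B_N=B(y_N,2^{-N})$ satisfies
\[
|y_N|\ge r_0,\qquad\sigma(B_N)\ge c2^{-nN},
\]
with $c>0$ independent of $N$. Let $a_N=\chi_{B_N}/\sigma(B_N)$. Then
\begin{equation}\label{shift}
A_j^{a_N\sigma}\chi_{B(0,2)}=1\quad\text{on }B(2^jy_N,1),\qquad j\le N .
\end{equation}
Fix $j_1$ with $2^{j_1}r_0\ge2$. The balls in \eqref{shift} with $j_1\le j\le N$ are
pairwise disjoint.

By the assumption on $\Psi$, there are $t_k\to\infty$ with
$1+\Psi(t_k)\le4^{-k}(\log t_k)^{1/p}$. From now on $k$ is large. Let $N_k$ be the
largest integer with $c^{-1}2^{nN_k}\le t_k$, so that $N_k\approx\log t_k$. Set
\[
\lambda_k=2^k(\log t_k)^{-1/p}\le1,\qquad\Omega=\sup_k\lambda_ka_{N_k}.
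\]
Since $\lambda_ka_{N_k}\le t_k$, we have
\[
\int\Omega\big(1+\Psi(\Omega)\big)\,d\sigma\le\sum_k\lambda_k\big(1+\Psi(t_k)\big)
\le\sum_k2^{-k}<\infty .
\]
Thus $\Omega\in L\Psi(L)(\sigma)$. Now take
\[
f_k=k\lambda_k^{-1}\chi_{B(0,2)},\qquad\mathcal J_k=\{j_1,\dots,N_k\},\qquad
V_k=\bigcup_{j\in\mathcal J_k}B(2^jy_{N_k},1).
\]
By \eqref{shift}, $\max_{j\in\mathcal J_k}A_j^{\Omega\sigma}f_k\ge k$ on $V_k$. Also
$|V_k|\approx\log t_k$, so that
\[
\int f_k^p\,dx\le Ck^p2^{-kp}|V_k|\le2^{-k}|V_k|
\]
for large $k$. Lemma \ref{translate} with $\Theta(t)=t^p$ gives Theorem
\ref{sharp}. \qed

\section{Proof of Theorem \ref{tail}}\label{s4}

We split the kernel into pieces to which \eqref{e1} applies. For $k\ge0$, let
\[
X_k=\big\{x:2^{k-1}<\max\{1,|x|,|K(x)|\}\le2^k\big\},\qquad
\lambda_k=\int_{X_k}|K|\,dx .
\]
The hypothesis says that $\sum_k(1+k)^{1/p}\lambda_k<\infty$. If $\lambda_k>0$, then
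$\lambda_k^{-1}2^{kn}|K\chi_{X_k}|(2^k\cdot)$ is a probability density on the unit
ball, bounded by $2^{k(n+1)}/\lambda_k$. By \eqref{e1} and dilation invariance,
\[
\|\M_{K\chi_{X_k}}\|_{L^p\to L^p}
\lesssim\lambda_k\big(1+k+\log^+(1/\lambda_k)\big)^{1/p}
\lesssim(1+k)^{1/p}\lambda_k+2^{-k}.
\]
For the last step, consider separately $\lambda_k\ge4^{-k}$ and $\lambda_k<4^{-k}$.
Summation over $k$ proves the theorem. \qed

\section{Proof of Theorem \ref{end}}\label{s5}

The convergence statement follows from \eqref{weak} by approximation with continuous
functions. So we have to prove \eqref{weak} and to construct the example in
\eqref{div}.

\subsection{Proof of (\ref{weak})}

We may assume that $K\ge0$ is supported in the unit ball, that $\|K\|_q=1$, and that
$f\in\B$. By homogeneity in $f$, it is enough to find a constant $C_*$ with
\begin{equation}\label{goal}
|\{\M_Kf>C_*\}|\lesssim\int f\big(\log(2+f)\big)^{1/q}dx .
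\end{equation}

Let $d_i=2^i$. For $i\ge1$, put
\[
f_i=f\chi_{\{e^{d_{i-1}}<f\le e^{d_i}\}},\qquad\varepsilon_i=d_i^{-1/q'},
\qquad\text{and let}\quad h=\sum_{i\ge1}d_i^{1/q}f_i .
\]
Then $f\le e+\sum_if_i$ and $h\lesssim f(\log(2+f))^{1/q}$. Let $Y=\{Mh\le1\}$. Its
complement has measure $O(\|h\|_1)$.

For each $i$, we cut the kernel at height $d_i^{1/q}$. Since
$\int_{\{K>d_i^{1/q}\}}K\,dx\le\varepsilon_i$, there is
$0\le\gamma_i\le|B(0,1)|^{-1}$ for which
\[
Q^i=\varepsilon_i^{-1}K\chi_{\{K>d_i^{1/q}\}}+\gamma_i\chi_{B(0,1)}
\]
is a probability density. We have
\begin{equation}\label{cut}
K\le d_i^{1/q}\chi_{B(0,1)}+\varepsilon_iQ^i ,
\end{equation}
and Jensen's inequality gives
\[
N(Q^i)\le1+\frac1{q-1}\log\big(1+\|Q^i\|_q^q\big)\lesssim i .
\]

We use Proposition \ref{key} with the second function in \eqref{Phi}, for which
$\Phi''(u)=1/(1+u)$ and $\Phi(f_i)\le2d_if_i$. Let $C_1=2(1+C_0)$. If
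$\alpha\ge C_1\varepsilon_i^{-1/2}$, then
\[
\Gamma(\alpha,C_0)\ge\frac\alpha2\log\frac{1+\alpha/2}{1+C_0}
\ge\frac\alpha4\log\frac1{\varepsilon_i}\gtrsim i\alpha .
\]
Set $R_i=(\M_{Q^i}f_i-C_1\varepsilon_i^{-1/2})_+$. Since $Mf_i\le1$ on $Y$, the
proposition yields
\[
\int_YR_i\,dx\lesssim\frac{N(Q^i)}{i}\int\Phi(f_i)\,dx\lesssim d_i\|f_i\|_1 .
\]
As $\varepsilon_id_i=d_i^{1/q}$, it follows that
$\int_Y\sum_i\varepsilon_iR_i\,dx\lesssim\|h\|_1$. On the other hand, \eqref{cut}
shows that on $Y$,
\[
\M_Kf\le e\|K\|_1+|B(0,1)|\,Mh+\sum_i\varepsilon_i\M_{Q^i}f_i
\le C+\sum_i\varepsilon_iR_i ,
\]
because $\sum_i\varepsilon_i^{1/2}<\infty$. Chebyshev's inequality now gives
\eqref{goal} with $C_*=C+1$.

\subsection{Proof of (\ref{div})}

The kernel will be large on thin sets that are evenly distributed at all coarse
scales. Let $J=2^s$ with an integer $s\ge3$, and let $\eta=2^{-J}/J$. Define
\begin{align*}
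\omega_J(y)&=J^{1/q}\chi_{[-1,1]^n}(y)\,\chi_{\{\dist(2^Jy_1,\Z)\le3/J\}},\\
g_J(z)&=(2\eta)^{-1}\chi_{[-2^{J+1},2^{J+1}]^n}(z)\,\chi_{\{\dist(z_1,\Z)\le\eta\}}.
\end{align*}
Then $\|\omega_J\|_q\lesssim1$, $g_J\le4^J$ and $\|g_J\|_1=2^{(J+2)n}$. For
$1\le j\le J$, let
\[
Z_j=\big\{x\in[-2^J,2^J]^n:\ 2^{J-j}x_1\in\Z+[1/J,2/J)\big\}.
\]

Suppose that $x\in Z_j$, $y\in[-1,1]^n$ and $z=x-2^jy$. Then
$z\in[-2^{J+1},2^{J+1}]^n$. If $g_J(z)\ne0$, then
$2^Jy_1=2^{J-j}x_1-2^{J-j}z_1$ is within $3/J$ of an integer, so
$\omega_J(y)=J^{1/q}$. Consequently,
\begin{equation}\label{comb}
A_j^{\omega_J}g_J(x)=J^{1/q}\int_{[-1,1]^n}g_J(x-2^jy)\,dy=2^nJ^{1/q},
\qquad x\in Z_j .
\end{equation}

Equip $[-2^J,2^J]^n$ with normalized Lebesgue measure. The event $Z_j$ says that $s$
consecutive binary digits of the fractional part of $x_1$, beginning at place
$J-j+1$, are $0,\dots,0,1$. It has probability $1/J$. Two such events are disjoint
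if their blocks of digits overlap, and independent otherwise. So
$V(J)=\bigcup_{j=1}^JZ_j$ has probability at least $1-\binom J2J^{-2}\ge1/2$. Hence
\begin{equation}\label{mass}
\|g_J\|_1\le2^{n+1}|V(J)| .
\end{equation}

Choose $t_k\to\infty$ with $1+\Psi(t_k)\le8^{-k}(\log t_k)^{1/q}$. For large $k$,
let $J_k$ be the largest power of $2$ with $4^{J_k}\le t_k$. Then
$J_k\approx\log t_k\ge8^{kq}$. Put
\[
K=\sum_k2^{-k}\omega_{J_k}\in L^q(\R^n),\qquad
f_k=k2^kJ_k^{-1/q}g_{J_k},\qquad V_k=V(J_k).
\]
By \eqref{comb}, $\max_{1\le j\le J_k}A_j^Kf_k\ge k$ on $V_k$. For large $k$ we have
$f_k\le t_k$, and \eqref{mass} gives
\[
\int f_k\big(1+\Psi(f_k)\big)\,dx\le Ck4^{-k}|V_k|\le2^{-k}|V_k| .
\]
Lemma \ref{translate} with $\Theta(t)=t(1+\Psi(t))$ yields \eqref{div}, and Theorem
\ref{end} is proved. \qed

\end{document}
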